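\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Dr}{\overline{D}(0,\rho)}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rank}

\title[Positivity preservers on the complex disc]{Matrix positivity preservers on the complex disc:\\ sharp thresholds and the optimal test rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

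\begin{document}

\begin{abstract}
Belton, Guillot, Khare and Putinar (2016) found the sharp condition for $c_0+\cdots+c_{N-1}z^{N-1}+c'z^M$ to preserve positive semidefiniteness entrywise on $N\times N$ matrices with entries in a complex disc, and showed that rank-one matrices detect it. For matrices with positive entries, the fixed-dimension problem has since been solved by Bouthat and Guillot. We return to the disc and prove two results.
(a) We classify the power series preservers with $N$ positive coefficients, allowing arbitrary exponents and arbitrarily many negative coefficients. The exponents are forced into an arithmetic progression, and the coefficients are governed by one explicit $N\times N$ matrix inequality.
(b) For $N\geq3$, an arbitrary function preserves positivity in dimension $N$ as soon as it does so on matrices of rank at most $\lceil N/2\rceil$. This rank is optimal for every such $N$, even for polynomials.
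We also determine which sets of $N$ Hadamard powers dominate a higher one on real matrices with entries of both signs.
\end{abstract}

\maketitle

\section{Introduction and main results}

Which functions keep a matrix positive semidefinite when they are applied to its entries? The answer depends on whether the size of the matrix is fixed, and, when it is, on where the entries lie. This paper concerns matrices of a fixed size with complex entries.

For $I\subset\C$, write $\bp_N^k(I)$ for the set of positive semidefinite $N\times N$ matrices of rank at most $k$ with entries in $I$, and put $\bp_N(I):=\bp_N^N(I)$. A function $f$ \emph{preserves positivity} on such a set if $f[A]:=(f(a_{jl}))$ is positive semidefinite for each $A$ in the set. We write $\leq$ for the Loewner order, $A^{\circ k}$ for Hadamard powers, $\Dr$ for the closed disc of radius $\rho\in(0,\infty)$, and $\Db:=\overline{D}(0,1)$.

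By the Schur product theorem, power series with non-negative coefficients preserve positivity in every dimension. Schoenberg \cite{Schoenberg} proved that no other continuous function on $[-1,1]$ does. In a fixed dimension $N$ there is more room. Horn and Loewner \cite{Horn} showed that a smooth preserver on $\bp_N((0,\infty))$ has $f,f',\ldots,f^{(N-1)}\geq0$. The first $N$ non-zero Taylor coefficients of an analytic preserver on $\bp_N^1((0,\rho))$ are positive \cite[Lemma~2.4]{BGKP1}. That a later coefficient can be negative is the content of the following result.

\begin{theorem}[Belton--Guillot--Khare--Putinar \cite{BGKP1,BGKP-FPSAC}]\label{Tbgkp}
Let $M\geq N\geq1$ and $c_0,\ldots,c_{N-1},b>0$. The polynomial $\sum_{j<N}c_jz^j-bz^M$ preserves positivity on $\bp_N(\Dr)$ if and only if it does so on $\bp_N^1((0,\rho))$, if and only if
\[
b\sum_{j=0}^{N-1}\binom{M}{j}^2\binom{M-j-1}{N-j-1}^2\frac{\rho^{M-j}}{c_j}\leq1 .
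\]
\end{theorem}

Later progress has mostly concerned positive entries. Khare and Tao \cite{KT} found the sharp threshold on $\bp_N([0,\rho])$ when $0,\ldots,N-1$ are replaced by arbitrary exponents. Recently, Bouthat and Guillot characterized all preservers on $\bp_N((0,\rho))$. For smooth functions their result reads as follows.

\begin{theorem}[Bouthat--Guillot \cite{BG}]\label{Tbg}
Let $f\in C^{2N-2}((0,\rho))$ and $\mathcal{E}:=x\frac{d}{dx}$. Then $f$ preserves positivity on $\bp_N((0,\rho))$ if and only if $f,\ldots,f^{(N-1)}\geq0$ and $f$ preserves positivity on $\bp_N^1((0,\rho))$. The latter holds if and only if $(\mathcal{E}^{i+j}f(x))_{i,j=0}^{N-1}\geq0$ for all $x\in(0,\rho)$.
\end{theorem}

Much less is known on the disc, the setting of Theorem~\ref{Tbgkp}. For several negative terms there is a sufficient condition \cite{BGKP1}. For non-consecutive exponents, it is known that \emph{some} higher power $z^M$ cannot be given a negative coefficient \cite[Proposition~7.1]{KT}.

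A power series preserver with a negative coefficient has at least $N$ positive ones, and if it has exactly $N$, then these come first. Our first main result classifies all such series. Given integers $0\leq n_0<\cdots<n_{N-1}<M$, define the column vector $\bw(M)\in(0,\infty)^N$ by
\[
w_j(M):=\prod_{i\neq j}\frac{M-n_i}{|n_j-n_i|}\qquad(0\leq j<N).
\]

\begin{theorem}\label{TA}
Fix $N\geq2$, integers $0\leq n_0<\cdots<n_{N-1}$, and a non-empty, possibly infinite, set $\mathcal{M}$ of integers greater than $n_{N-1}$. Let
\[
f(z):=\sum_{j=0}^{N-1}c_jz^{n_j}-\sum_{M\in\mathcal{M}}b_Mz^M,
\qquad c_j,b_M>0,\quad\sum_{M\in\mathcal{M}}b_M\rho^M<\infty .
\]
The following are equivalent.
\begin{enumerate}
\item $f$ preserves positivity on $\bp_N(\Dr)$.
\item There is an integer $d\geq1$ with $n_j=n_0+jd$ for all $j$ and $M\equiv n_0\pmod d$ for all $M\in\mathcal{M}$. Moreover, the following series converges and satisfies
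\begin{equation}\label{ET}
\sum_{M\in\mathcal{M}}b_M\rho^M\,\bw(M)\bw(M)^T\leq\diag(c_0\rho^{n_0},\ldots,c_{N-1}\rho^{n_{N-1}}).
\end{equation}
\item $f$ preserves positivity on $\bp_N^1(\Dr)$.
\end{enumerate}
\end{theorem}

When $n_j=j$ we have $w_j(M)=\binom{M}{j}\binom{M-j-1}{N-j-1}$, so the case $\mathcal{M}=\{M\}$ gives the threshold of Theorem~\ref{Tbgkp}. Inequality~\eqref{ET} is the Hankel condition of Theorem~\ref{Tbg} at the single point $x=\rho$, written in the Lagrange basis. The arithmetic condition has no counterpart for positive entries. For example, $c_0+c_1z+c_2z^3-bz^M$, with $M>3$ and $b>0$, never preserves positivity on $\bp_3(\Dr)$, although for small $b$ it does so on $\bp_3([0,\rho])$.

Theorems~\ref{Tbgkp}, \ref{Tbg} and~\ref{TA} all suggest that rank-one matrices should detect positivity preservation on the disc for every polynomial. Our second main result shows that this is false for each $N\geq3$, and finds the exact rank that is needed, for polynomials and for arbitrary functions alike.

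\begin{theorem}\label{TB}
Let $N\geq3$ and $r:=\lceil N/2\rceil$.
\begin{enumerate}
\item Let $I$ be $\Dr$ or $[-\rho,\rho]$. A function $f:I\to\C$ preserves positivity on $\bp_N(I)$ if and only if it does so on $\bp_N^r(I)$.
\item There is a polynomial with real coefficients that preserves positivity on $\bp_N^{r-1}(\Dr)$, but not on $\bp_N(\Dr)$.
\end{enumerate}
\end{theorem}

No regularity is assumed in part~(1). Part~(2) shows that on the disc, in contrast with Theorem~\ref{Tbg}, there is no reduction to test matrices whose rank is bounded independently of $N$. Rescaling the variable, we take $\rho=1$ in all proofs.

\section{Proof of the first main result}

By an \emph{exponential sum} with nodes $u_1,\ldots,u_N$ we mean a sequence $T_k=\sum_{i=1}^N\gamma_iu_i^k$, with $\gamma_i\in\C$. Since $\sum_{i,l}\gamma_i\overline{\gamma_l}(u_i\overline{u_l})^k=|T_k|^2$, assertion~(3) of Theorem~\ref{TA} says that
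\begin{equation}\label{Erankone}
\sum_{M\in\mathcal{M}}b_M|T_M|^2\leq\sum_{j=0}^{N-1}c_j|T_{n_j}|^2
\end{equation}
for every exponential sum with nodes in $\Db$.

Let $\F$ be $\R$ or $\C$. Call $(n_0,\ldots,n_{N-1};M)$ \emph{$\F$-admissible} if every exponential sum with nodes in $\F\setminus\{0\}$ that vanishes at $n_0,\ldots,n_{N-1}$ also vanishes at $M$. This property is unchanged when the same integer is added to all the exponents. Scaling the nodes shows that \eqref{Erankone} implies $\C$-admissibility for each $M\in\mathcal{M}$.

We use two classical facts. The first is Descartes' rule: a non-zero real combination of $k$ monomials has at most $k-1$ positive roots, counted with multiplicity. Hence, for each tuple $\bu=(u_1,\ldots,u_{N-1})$ of distinct positive numbers, there is a unique monic polynomial $G_\bu$ in the span of $x^{n_0},\ldots,x^{n_{N-1}}$ that vanishes at every $u_i$. All $N$ of its coefficients are non-zero and depend continuously on $\bu$, and the roots $u_i$ are simple.

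The second is the general position theorem \cite[Chapter~III, \S1]{ACGH}. \emph{Let $N\geq2$. Given an irreducible, possibly singular, curve in $\mathbb{P}^N(\C)$ that lies in no hyperplane, every hyperplane in some non-empty Zariski-open set meets the curve in points of which any $N$ are linearly independent.}

\begin{lemma}\label{Lroots}
Let $N\geq2$ and $n_0=0$. Suppose that $(n_0,\ldots,n_{N-1};M)$ is $\F$-admissible, and that $\Gamma(x):=(x^{n_0},\ldots,x^{n_{N-1}},x^M)$ is injective on $\F$. Then, for a dense set of tuples $\bu$ as above, the only roots of $G_\bu$ in $\F$ are $u_1,\ldots,u_{N-1}$.
\end{lemma}

\begin{proof}
The closure of $\Gamma(\C)$ in $\mathbb{P}^N(\C)$ is an irreducible curve that lies in no hyperplane. Identify hyperplanes with non-zero polynomials in the span of $x^{n_0},\ldots,x^{n_{N-1}},x^M$. Given any tuple of $N-1$ distinct positive numbers, adjoin one more, and take a non-zero real polynomial in this span vanishing at all $N$ of them. These roots are simple, by Descartes' rule. An arbitrarily small real perturbation yields a hyperplane $\mathcal{H}$ to which the general position theorem applies. It contains $\Gamma(u_1),\ldots,\Gamma(u_{N-1})$ for a tuple $\bu$ as close as we like to the given one.

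Suppose $x\in\F$ is a further root of $G_\bu$. Then $x\neq0$. The $N$ vectors $(u_i^{n_j})_j$ and $(x^{n_j})_j$ lie in a proper subspace of $\C^N$, so they are linearly dependent. By admissibility, so are $\Gamma(u_1),\ldots,\Gamma(u_{N-1}),\Gamma(x)$. The first $N-1$ of these are independent, whence $\Gamma(x)\in\mathcal{H}$. We have found $N$ distinct, linearly dependent points of the curve on $\mathcal{H}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
That (1) implies (3) is clear.

\smallskip\noindent
$(3)\Rightarrow(2)$. Fix $M\in\mathcal{M}$, and shift the exponents so that $n_0=0$. Let $d:=\gcd(n_1,\ldots,n_{N-1})$. Applying admissibility to $T_k=1-e^{2\pi ik/d}$ shows that $d$ divides $M$. Division of all the exponents by $d$ preserves $\C$-admissibility, because nodes have $d$th roots. So we may assume $d=1$, and then $\Gamma$ is injective on $\C$. By Lemma~\ref{Lroots}, some $G_\bu$ has exactly $N-1$ complex roots, all simple. Its degree is $n_{N-1}$, so $n_j=j$ for all $j$. This proves the arithmetic condition.

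Next, let $P$ be a real polynomial of degree less than $N$, and let $0<\epsilon<1$. Then
\[
T_k:=P\bigl((1-(1-\epsilon)^k)/\epsilon\bigr)
\]
is an exponential sum with nodes $(1-\epsilon)^i$, $0\leq i<N$, and $T_k\to P(k)$ as $\epsilon\to0$. By \eqref{Erankone} and Fatou's lemma, $\sum_Mb_MP(M)^2\leq\sum_jc_jP(n_j)^2$. Given $x\in\R^N$, choose $P$ with $P(n_j)=(-1)^{N-1-j}x_j$. Lagrange interpolation gives $P(M)=\bw(M)^Tx$, and \eqref{ET} follows.

\smallskip\noindent
$(2)\Rightarrow(1)$. Here $f(z)=z^{n_0}f_0(z^d)$, and the vectors $\bw(M)$ are the same for $f_0$ as for $f$. By the Schur product theorem, we may assume $n_j=j$. Passing to partial sums, we may also assume that $\mathcal{M}$ is finite. We now induct on $N$, starting from $N=1$.

First consider rank one, which includes the case $N=1$. By \cite[Sections~2 and~3.2]{BGKP-FPSAC}, for $\bu\in\C^N$ and $M\geq N$ we have
\[
u_i^M=\sum_{j=0}^{N-1}(-1)^{N-1-j}s_{\mu(M,N,j)}(\bu)\,u_i^j\qquad(1\leq i\leq N).
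\]
Here $s_{\mu(M,N,j)}$ is the Schur polynomial of the hook partition $(M-N+1,1^{N-1-j})$. It has non-negative coefficients, and its value at $(1,\ldots,1)$ is $w_j(M)$. So $|T_M|\leq\sum_jw_j(M)|T_j|$ when the nodes lie in $\Db$. Testing \eqref{ET} on the vector $(|T_j|)_j$ gives \eqref{Erankone}.

Now let $N\geq2$. The derivative $f'$ satisfies \eqref{ET} in dimension $N-1$. Indeed, its coefficients are $jc_j$ and $-Mb_M$, and its weights are $jw_j(M)/M$, where $1\leq j<N$. Since $j/\sqrt M\leq\sqrt j$, inequality \eqref{ET} for $f$ gives
\[
\sum_MMb_M\Bigl(\sum_{j\geq1}\frac jMw_j(M)x_j\Bigr)^2
\leq\sum_Mb_M\Bigl(\sum_{j\geq1}w_j(M)\sqrt j\,|x_j|\Bigr)^2
\leq\sum_{j\geq1}jc_jx_j^2 .
\]
By induction, $f'$ preserves positivity on $\bp_{N-1}(\Db)$.

We finish with the argument of FitzGerald and Horn \cite{FH}, as used in \cite{BGKP1,KT}. Given $A\in\bp_N(\Db)$, let $\bu$ be its last column divided by $\sqrt{a_{NN}}$, or $\bu=0$ if $a_{NN}=0$. Then
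\begin{equation}\label{EFH}
f[A]=f[\bu\bu^*]+\int_0^1(A-\bu\bu^*)\circ f'[\lambda A+(1-\lambda)\bu\bu^*]\,d\lambda .
\end{equation}
The matrix $A-\bu\bu^*$ is positive semidefinite, with zero last row and column. Hence the integrand is positive semidefinite, and so is $f[A]$.
\end{proof}

\section{Proof of the second main result}

Throughout this section, $N\geq3$, $r=\lceil N/2\rceil$ and $q:=N-r=\lfloor N/2\rfloor$.

\subsection{Rank $r$ is enough}

Block matrices are a standard way to pass from positivity in dimension $2q$ to monotonicity in dimension $q$; compare \cite{Hiai}. The point here is to use only block matrices of rank at most $q$.

\begin{proof}[Proof of Theorem~\ref{TB}(1)]
Suppose $f$ preserves positivity on $\bp_N^r(I)$. Padding with zeros shows that it does so on $\bp_2(I)$ and on $\bp_{2q}^q(I)$. The first of these gives $|f|\leq f(1)$ on $I$.

We claim that $f[B]\leq f[A]$ whenever $A,B\in\bp_q(I)$ and $B\leq A$. Write $B=A^{1/2}XA^{1/2}$ with $0\leq X\leq\mathrm{Id}$, taking $X$ real if $I$ is real. Put $A_k:=A^{1/2}X^kA^{1/2}$ for $k\geq0$. Then $0\leq A_k\leq A$, so
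\[
\begin{pmatrix}A_k&A_{k+1}\\A_{k+1}&A_{k+2}\end{pmatrix}
=\begin{pmatrix}A^{1/2}\\A^{1/2}X\end{pmatrix}X^k\begin{pmatrix}A^{1/2}\\A^{1/2}X\end{pmatrix}^{*}\in\bp_{2q}^q(I).
\]
Apply $f$ and test on the vector $(x,-x)$, where $x\in\C^q$. This shows that the sequence $x^*f[A_k]x$ is convex in $k$. It is also bounded, and therefore non-increasing. As $A_0=A$ and $A_1=B$, the claim follows.

Now let $A\in\bp_N(I)$ be the Gram matrix of $N$ vectors. Let $A'\in\bp_N^r(I)$ be the Gram matrix of their orthogonal projections onto the span of the first $r$. Then $A-A'$ is positive semidefinite and vanishes outside the last $q\times q$ diagonal block. The claim gives $f[A]\geq f[A']\geq0$.
\end{proof}

\subsection{A functional that detects rank}

The polynomial in Theorem~\ref{TB}(2) will depend on $z$ and on a high power $z^d$. Its low-degree part will force a potential counterexample $A$ towards a matrix $\Omega$ of roots of unity. Its high-degree part will then act on $W=A^{\circ d}$ through a functional $\Psi$, which we construct first.

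Index matrices by $0,\ldots,N-1$, and let $\|\cdot\|$ be the largest modulus of an entry. Let $J$ be the all-ones matrix and $\mathbf{1}$ the all-ones vector. Put $\omega:=e^{2\pi i/N}$ and $\Omega:=(\omega^{j-l})$. Expand a Hermitian matrix as
\[
Z_{jl}=\sum_{a,b=0}^{N-1}\widehat Z_{ab}\,\omega^{-aj+bl}.
\]
Then $\widehat Z$ is Hermitian, and it is positive semidefinite if and only if $Z$ is. The only non-zero entry of $\widehat J$ is $\widehat J_{00}=1$. With $n$ read modulo $N$, define
\[
\phi_n(Z):=\widehat Z_{nn}=N^{-2}\,\mathbf{1}^T(\Omega^{\circ n}\circ Z)\mathbf{1},
\qquad
\sigma(Z):=\sum_{n=r}^{N-1}\phi_n(Z).
\]
Let $\mathcal{L}$ be the real vector space of Hermitian $Z$ such that $\widehat Z_{ab}=0$ whenever $a+b\geq N$.

\begin{lemma}\label{Lform}
There are $h_0,\ldots,h_{N-1}>0$ such that the quadratic form $H(Z):=\sum_{n=0}^{N-1}h_n\phi_n(Z\circ Z)$ is positive definite on $\mathcal{L}$.
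\end{lemma}

\begin{proof}
Let $\mathcal{Y}_n$ be the space of Hermitian matrices $Y$ supported on $n\leq a+b<N$, so that $\mathcal{Y}_N=0$. For $0\leq n<N$, put
\[
Q_n(Y):=\sum_{0\leq a,b\leq n}Y_{ab}Y_{n-a,n-b}.
\]
On $\mathcal{Y}_n$ this equals $\sum_{a+b=n}|Y_{ab}|^2$, which is non-negative with null space $\mathcal{Y}_{n+1}$. So if a form is positive definite on $\mathcal{Y}_{n+1}$, adding a large multiple of $Q_n$ makes it positive definite on $\mathcal{Y}_n$. Downward induction gives $\epsilon_n>0$ such that $\sum_n\epsilon_nQ_n$ is positive definite on $\mathcal{Y}_0$.

For $0<\delta<1$, parametrize $\mathcal{L}$ by $\widehat Z_{ab}=\delta^{a+b}Y_{ab}$, with $Y\in\mathcal{Y}_0$. Now $\phi_n(Z\circ Z)$ is the sum of the products $\widehat Z_{ab}\widehat Z_{a'b'}$ with $a+a',\,b+b'\in\{n,n+N\}$. Therefore
\[
\delta^{-2n}\phi_n(Z\circ Z)=Q_n(Y)+O(\delta^N\|Y\|^2).
\]
Take $h_n:=\epsilon_n\delta^{-2n}$ with $\delta$ small.
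\end{proof}

Let $\mathcal{W}\subset\bp_N(\Db)$ be the set of all limits of sequences $A_\nu^{\circ d_\nu}$, where $A_\nu\in\bp_N^{r-1}(\Db)$ and $d_\nu\to\infty$. Note that $0\in\mathcal{W}$. Members of $\mathcal{W}$ can have full rank, but near $J$ they retain a trace of the rank of $A_\nu$. To see this, define
\[
(\Pi Z)_{jl}:=Z_{jl}-Z_{j0}-Z_{0l}+Z_{00}.
\]

\begin{lemma}\label{Ltangent}
Suppose that $J+tZ_t\in\mathcal{W}$ and $Z_t\to Z$ along a sequence $t\to0^+$. Then $\rk\Pi Z\leq r-2$.
\end{lemma}

\begin{proof}
For a positive semidefinite $A$ with no zero entry, put $R(A)_{jl}:=a_{jl}a_{00}/(a_{j0}a_{0l})$. Up to a diagonal congruence and a zero row and column, $R(A)-J$ is the Schur complement of $a_{00}$. So it is positive semidefinite of rank $\rk A-1$. Also, $R(A^{\circ d})=R(A)^{\circ d}$.

Let $W=\lim A_\nu^{\circ d_\nu}\in\mathcal{W}$ have no zero entry. For large $\nu$, put $B_\nu:=d_\nu(R(A_\nu)-J)$. Then $(J+B_\nu/d_\nu)^{\circ d_\nu}\to R(W)$. By Bernoulli's inequality, the diagonal of $B_\nu$ is bounded, and hence so is $B_\nu$. A limit point $B$ satisfies
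\[
B\geq0,\qquad\rk B\leq r-2,\qquad\exp[B]=R(W).
\]
For $W=J+tZ_t$ we have $R(W)=J+t\,\Pi Z_t+O(t^2)$. Thus the diagonal of $B$ is $O(t)$, so $B=O(t)$, and so $B/t=\Pi Z_t+O(t)\to\Pi Z$.
\end{proof}

The direction that we shall separate from $\mathcal{W}$ is
\[
L:=\sum_{a=1}^{r-1}\bigl(\Omega^{\circ(-a)}-J\bigr).
\]
The matrix $\Pi L$ is the sum of the rank-one matrices generated by the independent vectors $(\omega^{-aj}-1)_j$, $1\leq a<r$. So it has rank $r-1$. For small $t>0$, the matrix $J+tL$ is a convex combination of correlation matrices. It follows that $\exp[tL]=\lim_d(J+tL/d)^{\circ d}$ lies in $\bp_N(\Db)$ for all $t>0$.

\begin{proposition}\label{Ppsi}
Given $C>0$, there exist $t>0$ and a functional
\begin{equation}\label{Epsi}
\Psi(W)=\alpha+\sum_{n=0}^{N-1}\beta_n\phi_n(W)+\Lambda\sigma(W)+\sum_{k=2}^K\sum_{n=0}^{N-1}g_{nk}\,\phi_n(W^{\circ k}),
\end{equation}
with real coefficients satisfying $g_{nk}\geq0$ and $\Lambda\geq C\sum_n|\beta_n|$, such that $\Psi\geq0$ on $\mathcal{W}$ and $\Psi(\exp[tL])<0$.
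\end{proposition}

\begin{proof}
Let $\mathcal{K}$ be the closed convex cone of Hermitian $Z$ whose entries have non-positive real parts and for which $(\widehat Z_{ab})_{a,b\geq1}$ is positive semidefinite. It contains $W-J$ for all $W\in\bp_N(\Db)$, and $\sigma\geq0$ on $\mathcal{K}$. Put
\[
\mathcal{F}:=\{Z\in\mathcal{K}:\sigma(Z)=0\},\qquad
\mathcal{F}':=\{Z\in\mathcal{F}:\rk\Pi Z\leq r-2\}.
\]
If $Z\in\mathcal{F}$ and $\widehat Z_{ab}\neq0$, then $ab=0$ or $a,b\leq r-1$. Since $2r-2<N$, this gives $\mathcal{F}\subset\mathcal{L}$. The set $\mathcal{F}'$ is closed, and $L\in\mathcal{F}\setminus\mathcal{F}'$. By Lemma~\ref{Lform}, there is $\kappa>0$ with $H(Z-L)\geq3\kappa$ on $\mathcal{F}'$.

\smallskip\noindent
\emph{Step 1: lowering the exponent.} For $Z\in\mathcal{K}$ and $\frac32\leq p\leq2$, use the principal branch to define
\[
H_p(Z):=\sum_nh_n\phi_n\bigl((-Z)^{\circ p}\bigr),\qquad
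E_p(Z):=H_p(Z)-2\sum_nh_n\phi_n(L\circ Z)+H(L).
\]
These are real and jointly continuous in $(p,Z)$. Moreover, $H_p$ is positively homogeneous of degree $p$, and $E_2(Z)=H(Z-L)$. By compactness, there is $\eta>0$ with $H_p(Z)\geq\eta\|Z\|^p$ on $\mathcal{F}$ for all $p$ near $2$. So $E_p\geq2\kappa$ on $\mathcal{F}$ outside a bounded set that does not depend on such $p$. On bounded sets, $E_p\to E_2$ uniformly as $p\to2$. We may therefore fix $p<2$ such that
\begin{equation}\label{Ep}
H_p>0\text{ on }\mathcal{F}\setminus\{0\},\qquad E_p\geq2\kappa\text{ on }\mathcal{F}',\qquad E_p(L)<\kappa .
\end{equation}
Fix $s\in(p,2)$, and for $W\in\bp_N(\Db)$ put
\[
\Psi_t(W):=E_p\bigl((W-J)/t\bigr)-\kappa+t^{-s}\sigma(W).
\]
As $\sigma(J)=\sigma(L)=0$, we have $\sigma(\exp[tL])=O(t^2)$. Hence $\Psi_t(\exp[tL])\to E_p(L)-\kappa<0$ as $t\to0^+$.

\smallskip\noindent
\emph{Step 2: $\Psi_t\geq\kappa/2$ on $\mathcal{W}$ for all small $t$.} Otherwise, along a sequence $t\to0^+$, there are $J+tZ_t\in\mathcal{W}$ with
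\begin{equation}\label{Econtra}
E_p(Z_t)+t^{1-s}\sigma(Z_t)<3\kappa/2 .
\end{equation}
If $Z_t\to Z$ along a subsequence, then \eqref{Econtra} forces $\sigma(Z)=0$ and $E_p(Z)\leq3\kappa/2$. By Lemma~\ref{Ltangent}, $Z\in\mathcal{F}'$, contrary to \eqref{Ep}.

So $\|Z_t\|\to\infty$, and we may assume that $U_t:=Z_t/\|Z_t\|\to U\in\mathcal{K}\setminus\{0\}$. Dividing \eqref{Econtra} by $\|Z_t\|^p$ gives
\[
H_p(U_t)+t^{1-s}\|Z_t\|^{1-p}\sigma(U_t)\leq o(1).
\]
Since $\|Z_t\|\leq2/t$, the coefficient of $\sigma(U_t)$ is at least $2^{1-p}t^{p-s}$, which tends to infinity. Hence $\sigma(U)=0$ and $H_p(U)\leq0$, again contrary to \eqref{Ep}.

\smallskip\noindent
\emph{Step 3: expansion.} Because $1<p<2$, the series
\[
(1-z)^p=1-pz+\sum_{k\geq2}(-1)^k\binom pkz^k
\]
has positive coefficients for $k\geq2$, and it converges uniformly on $\Db$. Also, $\phi_n(L\circ Z)=\sum_{a=1}^{r-1}(\phi_{n-a}(Z)-\phi_n(Z))$. Thus $\Psi_t$ has the form \eqref{Epsi} with $K=\infty$, where $g_{nk}>0$, $\beta_n=O(t^{-p})$ and $\Lambda=t^{-s}$. Fix $t$ so small that $\Lambda\geq C\sum_n|\beta_n|$ and the conclusions of Steps~1 and~2 hold. Then truncate the series at a sufficiently large $K$.
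\end{proof}

\subsection{Degenerating configurations}

Test vectors may become unbounded as rows of the test matrix coalesce. To handle this, we treat $A$ and $A^{\circ d}$ as the Gram matrices of two unrelated families of vectors, and take limits of linear functionals.

Let $\mathcal{R}:=\C[x_1,\ldots,x_N,y_1,\ldots,y_N]$. For a linear functional $\ell$ on $\mathcal{R}$, use multinomial coefficients to define
\[
m_{ik}(\ell):=\sum_{|\ba|=i,\ |\bb|=k}\binom{i}{\ba}\binom{k}{\bb}\,|\ell(x^\ba y^\bb)|^2 .
\]
A \emph{configuration} is a functional $\ell=\sum_{j=0}^{N-1}\gamma_j\delta_{(v_j,v_j')}$. Here $\gamma_j\in\C$, the points $v_j,v_j'$ lie in the closed unit ball of $\C^N$, and $\delta$ denotes evaluation. For a configuration, the multinomial theorem gives
\begin{equation}\label{Emik}
m_{ik}(\ell)=\sum_{j,l}\gamma_j\overline{\gamma_l}\,\langle v_j,v_l\rangle^i\langle v_j',v_l'\rangle^k .
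\end{equation}
Put $\mathcal{N}:=\{1,\ldots,2N-1\}\setminus\{N\}$.

\begin{lemma}\label{Llimit}
There is a constant $C_N>0$, depending only on $N$, with the following property. Let $\ell$ be the pointwise limit on $\mathcal{R}$ of configurations $\ell_\nu$ whose points converge to $(v_j,v_j')$. If $m_{i0}(\ell)=0$ for all $i\in\mathcal{N}$, then one of the following holds.
\begin{enumerate}
\item[(a)] After relabelling, $v_j=\omega^jv_0$ for all $j$, and $\ell=\gamma\sum_j\delta_{(v_j,v_j')}$ for some $\gamma\in\C$.
\item[(b)] $m_{i1}(\ell)\leq C_N\sum_{n=r}^{N-1}m_{n1}(\ell)$ for $N\leq i<2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric bilinear form $(P,P')\mapsto\ell(PP')$ on $\mathcal{R}$ has rank at most $N$, since this is true for each $\ell_\nu$. Its radical $\mathcal{I}$ is an ideal. For a unit vector $\theta\in\C^N$, put
\[
\xi:=\sum_a\theta_ax_a,\qquad\tau_i:=\ell(\xi^i),\qquad\chi(X):=\prod_{j}\bigl(X-\xi(v_j)\bigr)=\sum_{k=0}^N\chi_kX^k .
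\]
The corresponding polynomial for $\ell_\nu$, evaluated at $\xi$, vanishes at the points of $\ell_\nu$. Passing to the limit gives $\chi(\xi)\in\mathcal{I}$. In particular,
\begin{equation}\label{Erec}
\sum_{k=0}^N\chi_k\tau_{i+k}=0\qquad(i\geq0).
\end{equation}
By hypothesis, $\tau_i=0$ for $i\in\mathcal{N}$.

Suppose first that $m_{N0}(\ell)>0$. Then $\tau_N\neq0$ for a dense set of $\theta$. For such $\theta$, taking $i=1,\ldots,N-1$ in \eqref{Erec} gives $\chi_1=\cdots=\chi_{N-1}=0$, and taking $i=0$ gives $\chi_0\neq0$. So the numbers $\xi(v_j)$ are the $N$ distinct $N$th roots of a non-zero number. Hence the $v_j$ are distinct, and $\xi(v_j)^N=\xi(v_0)^N$ identically in $\theta$. By unique factorization, we may relabel so that $v_j=\omega^jv_0\neq0$. As the limit points are distinct, applying $\ell_\nu$ to interpolating polynomials shows that the weights of $\ell_\nu$ converge, say to $\gamma_j$. Now $\tau_1=\cdots=\tau_{N-1}=0$ gives $\sum_j\gamma_j\omega^{nj}=0$ for $0<n<N$. So the $\gamma_j$ are equal, and (a) holds.

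Suppose instead that $m_{N0}(\ell)=0$. Then \eqref{Erec} gives $\tau_i=0$ for all $i\geq1$. Thus the image of $\xi\,\C[\xi]$ in $\mathcal{R}/\mathcal{I}$ is totally isotropic, for a non-degenerate form on a space of dimension at most $N$. Its dimension is therefore at most $\lfloor N/2\rfloor=q$. It follows that the ideal $\{\pi\in\C[X]:\xi\pi(\xi)\in\mathcal{I}\}$ has a monic generator of degree at most $q$. This generator divides $\chi$, so its roots lie in $\Db$.

Consequently, for each $l$, the sequence $(\ell(\xi^ny_l))_{n\geq1}$ satisfies a monic linear recurrence of order $q$ whose coefficients have modulus at most $2^q$. The indices $r,\ldots,N-1$ are $q$ consecutive positive integers. So, for a constant $C_N'$ depending only on $N$,
\[
|\ell(\xi^iy_l)|^2\leq C_N'\sum_{n=r}^{N-1}|\ell(\xi^ny_l)|^2\qquad(N\leq i<2N).
\]
Sum over $l$ and average over the unit sphere. The monomials $\theta^\ba$ are orthogonal there, and $|\theta^\ba|^2$ has mean $\bigl(\binom{n}{\ba}\binom{N+n-1}{n}\bigr)^{-1}$ when $|\ba|=n$. Hence the mean of $\sum_l|\ell(\xi^ny_l)|^2$ is $m_{n1}(\ell)/\binom{N+n-1}{n}$, and (b) follows.
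\end{proof}

\subsection{Rank $r-1$ is not enough}

\begin{proof}[Proof of Theorem~\ref{TB}(2)]
Take $t$ and $\Psi$ from Proposition~\ref{Ppsi}, with $C=C_N$. Adding zero terms, assume $K\geq N^2$. Note that $\alpha=\Psi(0)\geq0$. Define
\[
F(z,\zeta):=\alpha+\zeta\sum_{n=0}^{N-1}\beta_nz^{N+n}+\Lambda\zeta\sum_{n=r}^{N-1}z^n+\sum_{k=2}^K\sum_{n=0}^{N-1}g_{nk}z^n\zeta^k,
\qquad
S(z,\zeta):=\sum_{i,k=0}^Kz^i\zeta^k .
\]
Applying $F$ entrywise to a pair of matrices, we have
\begin{equation}\label{EFpsi}
N^{-2}\,\mathbf{1}^TF[\Omega,W]\mathbf{1}=\Psi(W).
\end{equation}
Fix $\epsilon>0$ with $\Psi(\exp[tL])+\epsilon(K+1)^2<0$, and put
\[
f_d(z):=F(z,z^d)+\epsilon S(z,z^d)+\sqrt d\sum_{i\in\mathcal{N}}z^i .
\]
We show that $f_d$ has the required properties whenever $d$ is a sufficiently large multiple of $N$.

\smallskip\noindent
\emph{Failure on $\bp_N(\Db)$.} Let $A_d:=\Omega\circ(J+tL/d)$, which lies in $\bp_N(\Db)$ for large $d$. As $d\to\infty$ through multiples of $N$, we have $A_d\to\Omega$ and $A_d^{\circ d}\to\exp[tL]$. For $i\in\mathcal{N}$ we have $\mathbf{1}^T\Omega^{\circ i}\mathbf{1}=0$, so $\mathbf{1}^TA_d^{\circ i}\mathbf{1}=O(1/d)$. By \eqref{EFpsi},
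\[
\limsup_dN^{-2}\,\mathbf{1}^Tf_d[A_d]\mathbf{1}\leq\Psi(\exp[tL])+\epsilon(K+1)^2<0 .
\]

\smallskip\noindent
\emph{Positivity on $\bp_N^{r-1}(\Db)$.} Suppose that there are $d_\nu\to\infty$ and $A_\nu\in\bp_N^{r-1}(\Db)$ such that $f_{d_\nu}[A_\nu]$ is not positive semidefinite. Write $A_\nu$ and $A_\nu^{\circ d_\nu}$ as Gram matrices of vectors in the closed unit ball of $\C^N$. For a polynomial $P=\sum P_{ik}z^i\zeta^k$, put $\langle P,\ell\rangle:=\sum P_{ik}m_{ik}(\ell)$. By \eqref{Emik}, there is a configuration $\ell_\nu$ on these vectors with
\begin{equation}\label{Eneg}
\langle F,\ell_\nu\rangle+\epsilon\langle S,\ell_\nu\rangle+\sqrt{d_\nu}\sum_{i\in\mathcal{N}}m_{i0}(\ell_\nu)<0 .
\end{equation}
Every monomial of $F$ occurs in $S$, so $\langle S,\ell_\nu\rangle\neq0$. Rescale so that $\langle S,\ell_\nu\rangle=1$.

Since $K\geq N^2$, the functionals $\ell_\nu$ are bounded on the monomials in which every variable has exponent less than $N$. On the $N$ points of $\ell_\nu$, each variable satisfies a monic equation of degree $N$ with bounded coefficients. Reducing by these equations shows that $\ell_\nu(P)$ is bounded in $\nu$ for each $P\in\mathcal{R}$. Pass to a subsequence along which $\ell_\nu\to\ell$ pointwise and the points converge, to $(v_j,v_j')$ say. Then \eqref{Eneg} gives
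\[
\langle F,\ell\rangle\leq-\epsilon,\qquad m_{i0}(\ell)=0\quad(i\in\mathcal{N}).
\]
So Lemma~\ref{Llimit} applies.

In case (a), relabel the rows and columns of each $A_\nu$ accordingly. Then $A_\nu\to\langle v_0,v_0\rangle\Omega$ and $A_\nu^{\circ d_\nu}\to W:=(\langle v_j',v_l'\rangle)\in\mathcal{W}$. If $v_0$ is a unit vector, then \eqref{Emik} and \eqref{EFpsi} give $\langle F,\ell\rangle=N^2|\gamma|^2\Psi(W)\geq0$. If not, then $W=0$, and $\langle F,\ell\rangle=N^2|\gamma|^2\alpha\geq0$.

In case (b), we discard non-negative terms to obtain
\[
\langle F,\ell\rangle\geq\Bigl(\Lambda-C_N\sum_n|\beta_n|\Bigr)\sum_{n=r}^{N-1}m_{n1}(\ell)\geq0 .
\]
Either way, we contradict $\langle F,\ell\rangle\leq-\epsilon$.
\end{proof}

\section{Consequences of the main theorems}

\subsection{Linear matrix inequalities for Hadamard powers}

Applying Theorem~\ref{TA} with $n_j=j$, and with $tc_j$ in place of $c_j$, gives the following.

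\begin{cor}
Let $N\geq2$ and $c_0,\ldots,c_{N-1}>0$. Let $g(z)=\sum_{M\geq N}b_Mz^M$ be non-zero, with $b_M\geq0$ and $\sum_Mb_MM^{2N-2}\rho^M<\infty$. The least $t$ such that
\[
g[A]\leq t\sum_{j=0}^{N-1}c_jA^{\circ j}\qquad\text{for all }A\in\bp_N(\Dr)
\]
is the largest eigenvalue of the matrix
\[
\biggl(\,\sum_{M\geq N}\frac{b_M\rho^M\,w_i(M)w_j(M)}{\sqrt{c_ic_j\rho^{i+j}}}\biggr)_{i,j=0}^{N-1}.
\]
\end{cor}

The sufficient bound in \cite[Section~1]{BGKP1} is the trace of this matrix. No two of the vectors $\bw(M)$ are proportional, so the trace is strictly larger as soon as $g$ has two non-zero terms. For matrices with positive entries, optimal constants of this kind are found in \cite{BG}.

\subsection{Real matrices with entries of both signs}

Lemma~\ref{Lroots} also decides when a threshold exists on a symmetric real interval, a case in which \cite{KT} gives partial results.

\begin{theorem}\label{Treal}
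Fix $N\geq2$, integers $0\leq n_0<\cdots<n_{N-1}<M$, and $c_0,\ldots,c_{N-1}>0$. The following are equivalent.
\begin{enumerate}
\item There is $t>0$ with $A^{\circ M}\leq t\sum_jc_jA^{\circ n_j}$ for all $A\in\bp_N([-\rho,\rho])$.
\item Either all the gaps $n_1-n_0,\ldots,n_{N-1}-n_{N-2}$ are odd, or $n_0,\ldots,n_{N-1},M$ all have the same parity.
\item There is $t>0$ with $A^{\circ M}\leq t\sum_jc_jA^{\circ n_j}$ for all $A\in\bp_N^1([-\rho,\rho])$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (3).

Assume (3). Then the exponents are $\R$-admissible, and we shift them so that $n_0=0$. If (2) fails, then some gap is even and some exponent is odd, so $\Gamma$ is injective on $\R$. For small $\epsilon>0$, put
\[
G(x):=\sum_{j=0}^{N-1}(-1)^j\epsilon^{n_j^2}x^{n_j}.
\]
At $x=\pm\epsilon^{-2n_j}$, the $j$th term dominates the sum. So $G$ has $N-1$ positive roots $\bu$, and it is a multiple of $G_\bu$. Its sign at $-\epsilon^{-2n_j}$ is $(-1)^{j+n_j}$, so the even gap produces a sign change on the negative axis. This sign change persists for all tuples near $\bu$, contradicting Lemma~\ref{Lroots}.

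Assume (2). By the Schur product theorem, we may take $n_0=0$. If all the exponents are even, apply to $A^{\circ2}$ the theorem of Khare and Tao \cite{KT} that a finite threshold exists on $\bp_N([0,1])$ for any integer exponents.

Now let all the gaps be odd. We claim the following, for all $N\geq1$.
\begin{enumerate}
\item[(i)] A non-zero real combination of $x^{n_0},\ldots,x^{n_{N-1}}$ has fewer than $N$ distinct real roots.
\item[(ii)] If a real polynomial $x^M-\sum_ja_jx^{n_j}$ has $N$ distinct roots in $[-1,1]$, then the $a_j$ are bounded in terms of the exponents.
\end{enumerate}
Both are clear for $N=1$. If a non-zero real polynomial $P$ of either type has $N\geq2$ distinct real roots, then $P'$ changes sign between consecutive ones. As $n_1-1$ is even, so does $P'/x^{n_1-1}$, which is a multiple of a polynomial of the same type for $N-1$. By induction, this proves (i) and bounds $a_1,\ldots,a_{N-1}$ in (ii). Evaluating at a root then bounds $a_0$.

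By (i) and (ii), for distinct $u_1,\ldots,u_N\in[-1,1]$ we can write $u_i^M=\sum_ja_ju_i^{n_j}$ with uniformly bounded $a_j$. The Cauchy--Schwarz inequality and continuity give (3). Finally, put $f(x):=t\sum_jc_jx^{n_j}-x^M$. By induction on $N$ and the Schur product theorem, $f'$ preserves positivity on $\bp_{N-1}([-1,1])$ for large $t$. Then \eqref{EFH} gives (1).
\end{proof}

\begin{remark}
Two questions about the real interval are not settled here. We have not found the least $t$ in Theorem~\ref{Treal} when the gaps are odd. Nor do we know the optimal test rank on $[-\rho,\rho]$: Theorem~\ref{TB}(1) bounds it by $\lceil N/2\rceil$, but the proof of optimality relies on complex roots of unity. On the disc, Theorem~\ref{TB} determines the test rank exactly, but a closed-form criterion is obtained only for the series in Theorem~\ref{TA}.
\end{remark}

\end{document}
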